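\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{One Equation Controls the Integrable Structure of Interface Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a planar interface of any topology and any regularity, all equations of the dispersionless Toda hierarchy hold up to an error that is linear in the error of the first one. This order is optimal. The first error is the defect in Suita's inequality, and it measures the oscillations of the underlying Toda lattice.
\end{abstract}
\maketitle

{\it 1.} {\it Laplacian growth}. When water displaces oil in a Hele-Shaw cell, the harmonic moments of the oil domain are conserved \cite{Rich}. Mineev-Weinstein, Wiegmann and Zabrodin \cite{MWZ} found that the interface, as a function of these moments, obeys the dispersionless 2D Toda hierarchy with a string equation. Their interface is a single analytic curve. The result was later expressed through the Green function \cite{Green} and extended to nonuniform densities, pairs of conformal maps and smooth curves \cite{ext,KMZ}. For finitely many smooth curves the Toda hierarchy is replaced by a Whitham hierarchy, whose times and theta functions depend on the number of curves \cite{KMZ,KMWZ}. Growth does not stay in any one of these classes, since droplets appear, merge and form cusps.

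We prove that the original hierarchy holds for every interface up to an error controlled by one number, the defect $\delta$ of its first equation. The bound is linear in $\delta$, and it does not depend on the smoothness of the interface or on the number of components, which may be infinite. The equations of \cite{MWZ} are the case $\delta=0$.

{\it 2.} We use the weak form of the growth problem, which is solvable at all times. Choose the unit of length so that the cell is the disk $B=\{|z|\le1\}$, and fix any continuous real function $Q$ on $B$. The times are $T=(t,t_1,t_2,\dots)$, where $t>0$ and finitely many of the complex $t_k$ are nonzero. Put $V_T=\sum_k t_kz^k$ and define the prepotential
\begin{equation}\label{F}
F(T)=\max_\mu\Big\{\iint\log|z-\zeta|\,d\mu\,d\mu-\int(Q-2\re V_T)\,d\mu\Big\},
\end{equation}
where $\mu$ runs over positive measures of mass $t$ on $B$.
\begin{itemize}
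\item[--] The droplet is the support of the maximizer $\mu_T$. The oil domain $D_-$ is the component of its complement that contains $\infty$. The interface is ${\cal C}=\partial D_-$.
\end{itemize}
For $Q=|z|^2$ and a droplet that contains the origin and avoids the wall, $\pi\mu_T$ is the area measure of the droplet and the $t_k$ are the harmonic moments of \cite{MWZ}. Increasing $t$ is then Laplacian growth \cite{HM}. Other $Q$ give nonuniform densities, slits and fractals.

Subscripts $0,k,\bar k$ will denote derivatives in $t,t_k,\bar t_k$, and differentiability refers to any finite set of times. We write
$$
D(z)=\sum_{k\ge1}\frac{z^{-k}}k\,\partial_k,\qquad
\bar D(\bar z)=\sum_{k\ge1}\frac{\bar z^{-k}}k\,\partial_{\bar k},\qquad
\nabla(z)=\partial_0+D(z)+\bar D(\bar z).
$$
Two standard facts on equilibrium measures are needed (\cite{ST}, Ch.~I).
\newline (a) The measure $\mu_T$ is unique and vanishes on polar sets (sets of zero capacity). By uniqueness, $F$ is $C^1$, $F_k=\int z^kd\mu_T$, and $F_0$ is the Lagrange multiplier of the mass.
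\newline (b) The function $\Phi_T(z)=2\int\log|z-\zeta|\,d\mu_T+2\re V_T-F_0$ is continuous and equals $Q$ on the droplet. It is the largest subharmonic function in the plane that is at most $Q$ on $B$ and at most $2t\log|z|+2\re V_T+O(1)$ at infinity.

For $|z|>1$ we have $\Phi_T=2\re\Omega$, where $\Omega=V_T+t\log z-F_0/2-D(z)F$ is the generating function of \cite{MWZ}.

{\it 3.} At a point where $F$ is twice differentiable, define $w(z)$ by $\log w=\partial_0\Omega$, that is,
\begin{equation}\label{w}
r\,w(z)=z\,e^{-D(z)F_0},\qquad r^2=e^{F_{00}}.
\end{equation}
With $S=\partial_z\Omega$ this gives the string equation in the form $\partial_tS=\partial_z\log w$. The inverse series is $z=rw+u_0+u_1w^{-1}+\cdots$, where $u_0=F_{01}$. Let $H_k=(z^k)_++\frac12(z^k)_0$, where $+$ and $0$ select the positive and the zeroth powers of $w$. Let $\bar H_k$ be obtained by conjugating the coefficients and replacing $w$ by $w^{-1}$. The hierarchy of \cite{MWZ} reads
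\begin{equation}\label{hier}
\partial_k\Omega=H_k,\qquad \partial_{\bar k}\Omega=-\bar H_k,
\end{equation}
and the Lax equations are its compatibility conditions.

We collect the errors in (\ref{hier}) into two generating functions. The Faber expansion $\log[r(w(\zeta)-w)/\zeta]=-\sum_k[(z^k)_++(z^k)_0]\zeta^{-k}/k$ gives
\begin{align}
E&=D(z)D(\zeta)F-\log\frac{r\,(w(z)-w(\zeta))}{z-\zeta}
=\sum_{k\ge1}\frac{\zeta^{-k}}k\,(H_k-\partial_k\Omega),\nonumber\\
\tilde E&=D(z)\bar D(\bar\zeta)F+\log\Big(1-\frac1{w(z)\overline{w(\zeta)}}\Big)
=-\sum_{k\ge1}\frac{\bar\zeta^{-k}}k\,(\bar H_k+\partial_{\bar k}\Omega).\label{E}
\end{align}
Thus (\ref{hier}) is the same as the dispersionless Hirota equations $E=\tilde E=0$ \cite{Green}. Put
$$
\delta=F_{1\bar1}-e^{F_{00}},\qquad \Lambda=2+\log r^{-2}.
$$
The number $\delta$ is the leading coefficient of $\tilde E$, and $\delta=0$ is the dispersionless Toda equation in integrated form. Below, $C$ stands for absolute constants. We prove the following four statements.

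\begin{itemize}
\item[--] (I) The gradient of $F$ is locally Lipschitz. For fixed $t_k$, all but countably many $t$ are regular in the sense of Sec.~4. At a regular time $F$ is twice differentiable, and the positive Green function of $D_-$ is
\begin{equation}\label{G}
G(z,\zeta)=-\log|z^{-1}-\zeta^{-1}|-\tfrac12\nabla(z)\nabla(\zeta)F,\qquad |z|,|\zeta|>1.
\end{equation}
In particular, $r\le1$ is the capacity of the droplet and $\log|w|=G(\cdot,\infty)$.

\item[--] (II) At every regular time $\delta\ge0$ and
\begin{equation}\label{main}
|E(z,\zeta)|+|\tilde E(z,\zeta)|\le C\Lambda\delta,\qquad |z|,|\zeta|\ge5.
\end{equation}
For the second equation of the hierarchy the constant is explicit:
\begin{equation}\label{second}
|F_{02}-F_{01}^2-2F_{11}|\le\Lambda\delta .
\end{equation}
The factor $\Lambda$ in (\ref{second}) is asymptotically sharp both as $r\to1$ and as $r\to0$.

\item[--] (III) At a regular time, the equation $\delta=0$, the full hierarchy (\ref{hier}), and the connectedness of ${\cal C}$ are equivalent.

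\item[--] (IV) Let $a_n$, $b_n$ be the subdiagonal and diagonal entries of the Lax operator of the normal matrix model (Sec.~5). Let $P_n$ be its monic orthogonal polynomials, and let $n=\lfloor t/\hbar\rfloor$. Regard these as functions of $t,t_1,\dots,t_m$, for any $m\ge1$. As $\hbar\to0$, every weak limit of $|b_n-u_0|^2$ lies between $\delta$ and $\Lambda\delta$ almost everywhere. Every weak limit of $(a_n^2-r^2)^2$, or of $|P_{n+1}(z)/P_n(z)-rw(z)|^2$ with $|z|=3$, is at most $C\Lambda\delta$.
\end{itemize}

Formula (\ref{G}) defines the numbers $F_{00},F_{0k},F_{jk},F_{j\bar k}$ for the exterior of any nonpolar compact set in $B$, and (II) holds for all such sets. Since (\ref{w}), (\ref{E}) and (\ref{G}) give
\begin{equation}\label{Gw}
G(z,\zeta)=\log\bigg|\frac{w(z)\overline{w(\zeta)}-1}{w(z)-w(\zeta)}\bigg|-\re(E+\tilde E),
\end{equation}
the formula for the Green function of a simply connected domain holds near infinity for every domain, with error at most $C\Lambda\delta$.

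In the coordinate $1/z$, the Bergman kernel of $D_-$ at infinity is $F_{1\bar1}/\pi$. The inequality $\delta\ge0$ is therefore Suita's conjecture \cite{Suita}. It was proved by B{\l}ocki \cite{Blocki}, and its equality case by Guan and Zhou \cite{GZ}; see also \cite{BL}. We do not use these theorems, and obtain a different proof of their planar case. Recently Deng, Huang and Liu \cite{DHL} bounded a period energy by the Suita defect and by its higher-order versions \cite{BZ}. The main new results here are the estimates (\ref{main}), (\ref{second}) and (IV).

{\it 4.} We begin with (I). Formula (\ref{G}) is known for smooth boundaries \cite{Green,KMZ}, and the derivative in $t$ of a general equilibrium measure was studied in \cite{BR,HM}. A comparison argument handles all the times at once.

For an increment $T'$ let $\psi_{T'}=0$ on $B$ and
$$
\psi_{T'}(z)=2t'\log|z|+2\re\,[V_{T'}(z)-V_{T'}(1/\bar z)],\qquad |z|>1.
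$$
If $t'\ge2\sum k|t_k'|$, the outer normal derivative of $\psi_{T'}$ on the unit circle is nonnegative, so $\psi_{T'}$ is subharmonic. Then (b) gives $\Phi_{T+T'}\ge\Phi_T+\psi_{T'}$.

Now let $T'$ be any small increment and put $\epsilon=|t'|+2\sum k|t'_k|$. Write $T\pm\epsilon$ for a shift of $t$ alone. Applying the last inequality twice, we get
\begin{equation}\label{sand}
\Phi_{T-\epsilon}\le\Phi_{T+T'}-\psi_{T'}\le\Phi_{T+\epsilon}
\end{equation}
in the whole plane. So the contact sets $K_T=\{z\in B:\Phi_T=Q\}$ obey $K_{T-\epsilon}\subset K_{T+T'}\subset K_{T+\epsilon}$. Let $O_T$ be the exterior domain of $K_T$ and $G_T$ its Green function, extended by zero. The difference $\Phi_{T+\epsilon}-\Phi_{T-\epsilon}$ vanishes on $K_{T-\epsilon}$, is subharmonic off this set, and equals $4\epsilon\log|z|+O(1)$ at infinity. By the maximum principle,
\begin{equation}\label{lip}
|\Phi_{T+T'}-\Phi_T-\psi_{T'}|\le\Phi_{T+\epsilon}-\Phi_{T-\epsilon}\le4\epsilon\,G_{T-\epsilon}(\cdot,\infty).
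\end{equation}
The capacities of the sets $K_T$ are locally bounded below, because the sets are nested. Hence $\Phi_T$ is locally Lipschitz in $T$, uniformly on the unit circle. Taking Fourier coefficients, we see that the gradient of $F$ is locally Lipschitz.

Call $T$ {\it regular} if the nondecreasing function $s\mapsto{\rm cap}\,K_{T+s}$ is continuous at $s=0$. For fixed $t_k$ this excludes at most countably many $t$. Let $T$ be regular. By (\ref{lip}), $K_{T+\epsilon}$ decreases to $K_T$, so $G_{T+\epsilon}\to G_T$ in $O_T\times O_T$. The function $G_{T-\epsilon}-G_T$ is nonnegative and harmonic in each variable there, and its value at $(\infty,\infty)$ tends to zero. Harnack's inequality gives $G_{T-\epsilon}\to G_T$ as well.

Next, at any $T$ the nonnegative function $\Phi_T-\Phi_{T-\epsilon}$ is superharmonic in $D_-$, hence positive there, while it vanishes on $K_{T-\epsilon}$. Thus $O_T\subset D_-(T)\subset O_{T-\epsilon}$, and so
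$$
O_{T+\epsilon}\subset D_-(T+T')\subset O_{T-2\epsilon}.
$$
It follows that at a regular time $G=G_T$ on $O_T\times O_T$, and that the expansion of $G$ at infinity is continuous in $T$ there.

Finally, the quotient $(\Phi_{T+sT'}-\Phi_T)/s$ is harmonic in the finite part of $O_{T+|s|\epsilon}$ and is locally bounded by (\ref{lip}). Any limit of it as $s\to0$ is harmonic in the finite part of $O_T$ and equals $2t'\log|z|+2\re V_{T'}+O(1)$ at infinity. By (\ref{lip}), the limit is bounded near $\partial O_T$ and tends to zero there outside a polar set. These properties determine it uniquely. Therefore
$$
\partial_0\Phi_T=2G(\cdot,\infty),\qquad \partial_k\Phi_T=z^k-{\cal H}[z^k],
$$
where ${\cal H}$ is the bounded solution of the Dirichlet problem in $O_T$. Summing over $k$ gives $\nabla(\zeta)\Phi_T(z)=2G(z,\zeta)$ for $|\zeta|>|z|>1$. Since $\Phi_T=2\re V_T+2t\log|z|-\nabla(z)F$, this is (\ref{G}).

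{\it 5.} The estimates come from the Toda lattice at finite $\hbar$. We realize it by the normal matrix model \cite{CZ,TBAZW}. Let $d\nu=e^{-(Q-2\re V_T)/\hbar}d^2z$ on $B$, and
$$
\tau_n=\frac1{n!}\int\prod_{i<j}|z_i-z_j|^2\prod_{i=1}^nd\nu(z_i),\qquad \varphi_n=\hbar^2\log\tau_n .
$$
It is known that $\varphi_n\to F$ as $\hbar\to0$ with $n=\lfloor t/\hbar\rfloor$. This holds for every continuous $Q$, since area measure on $B$ has the weighted Bernstein--Markov property \cite{BlLe}. The convergence is locally uniform in $T$, because a change of the potential by at most $\eta$ changes $\varphi_n$ by at most $t\eta$. The $\varphi_n$ are convex in the $t_k$ and $F$ is $C^1$, so $\partial_k\varphi_n\to F_k$ locally uniformly as well.

Let $P_n$ be the monic orthogonal polynomials of $\nu$, and $h_n=\|P_n\|^2=\tau_{n+1}/\tau_n$. The Lax operator is multiplication by $z$ in the basis $P_n/\sqrt{h_n}$. Put
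$$
a_n^2=\frac{h_n}{h_{n-1}},\qquad b_n=\frac1{h_n}\int z|P_n|^2d\nu,\qquad \rho_n(z)=\frac{P_{n+1}(z)}{P_n(z)} .
$$
Clearly $|b_n|\le1$. We also have
\begin{equation}\label{schur}
a_{n+1}^2+|z-\rho_n(z)|^2\le1,\qquad |z|\ge1 .
\end{equation}
The proof: fix $z$, assume inductively that $P_n(z)\ne0$, and write $P_{n+1}(\xi)-\rho_n(z)P_n(\xi)=(\xi-z)(P_n(\xi)+R(\xi))$ with $\deg R<n$. Then
$$
\xi\,(P_n+R)=P_{n+1}+(z-\rho_n)P_n+zR
$$
is an orthogonal sum. As $|\xi|\le1$, we get $h_{n+1}+|z-\rho_n|^2h_n+|z|^2\|R\|^2\le h_n+\|R\|^2$. This proves (\ref{schur}) and shows that $P_{n+1}(z)\neq0$.

From now on $\partial=\partial_1$ and $\bar\partial=\partial_{\bar1}$. Differentiating the orthogonality relations gives the linear problems
\begin{equation}\label{lin}
\hbar\,\partial P_n=P_{n+1}+(b_n-z)P_n,\qquad \hbar\,\bar\partial P_n=-a_n^2P_{n-1},
\end{equation}
and also $\hbar\,\partial\log h_n=b_n$. Let $v_n=\partial\varphi_n=\hbar\sum_{j<n}b_j$, so that $P_n=z^n-\hbar^{-1}v_nz^{n-1}+\cdots$. We obtain the Toda equations
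\begin{equation}\label{toda}
v_{n+1}-v_n=\hbar b_n,\qquad \bar\partial v_n=a_n^2,\qquad \hbar\,\bar\partial\log a_n^2=\bar b_n-\bar b_{n-1}.
\end{equation}

For $|z|>1$ put $\ell_n=\hbar\log(P_n(z)/z^n)$. Then
\begin{equation}\label{ell}
\ell_n\to-D(z)F\quad\mbox{locally uniformly in }T .
\end{equation}
Indeed, let $L_n$ be the compression of $z$ to the polynomials of degree less than $n$. Its characteristic polynomial is $P_n$, so $\ell_n=-\sum_kz^{-k}\hbar\,{\rm tr}L_n^k/k$. On the other hand, $\partial_k\varphi_n/\hbar$ is the trace of the compression of $z^k$. This operator and $L_n^k$ are contractions that agree on polynomials of degree less than $n-k$. Their traces differ by at most $2k$, and (\ref{ell}) follows.

{\it 6.} The coefficients $a_n$, $b_n$ need not converge, so we average them. Fix a regular time and an integer $m\ge1$. Let $\chi_\epsilon$ be a standard mollifier in the variables $t,t_1,\dots,t_m$, centered at that time. Define
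$$
\av X=\lim_{\epsilon\to0}\,\lim_{\hbar\to0}\int\chi_\epsilon\,X_{\lfloor t/\hbar\rfloor}\,dT .
$$
Both limits are taken along fixed ultrafilters, so they exist whenever the integrals are bounded. This mean is linear and positive, and $\av{X_{n-1}}=\av{X_n}$ for bounded $X$. If $X$ tends in distributions to a function that is continuous at the chosen time, then $\av X$ is the value of that function there. By Sec.~4 this applies to the second derivatives of $F$. We write $\|X\|^2=\av{|X|^2}$ and $\sigma(X)=\|X-\av X\|$.

The quantity $\log a_n^2$ is the second difference quotient of $\varphi_n$ in $t$. Together with (\ref{toda}) this gives
\begin{equation}\label{means}
\av{b}=u_0,\qquad\av{a^2}=F_{1\bar1},\qquad\av{\log a^2}=F_{00}.
\end{equation}
Put $y=\log(a^2/r^2)$. Then $\av y=0$, $y\le\Lambda-2$, and
\begin{equation}\label{delta}
\delta=r^2\av{e^y-1-y}\ge0 .
\end{equation}
So Suita's inequality is the inequality between the arithmetic and geometric means of $a_n^2$. For Jacobi matrices, a comparison of these two means was used by Simon \cite{Simon}.

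To control $b_n$ we use compensated compactness \cite{MT}. Equations (\ref{toda}) imply the conservation law
$$
|b_n|^2-a_n^2\log a_n^2=\frac{v_{n+1}\bar b_n-v_n\bar b_{n-1}}\hbar-\bar\partial\,(v_n\log a_n^2).
$$
Here $v_n\to F_1$ locally uniformly, and the bounded functions $\bar b_n$ tend weakly to $F_{0\bar1}$. The functions $\log a_n^2$ are nonpositive, so their convergence to $F_{00}$ is weak convergence of measures. The right-hand side therefore tends in distributions to
$$
\partial_0(F_1F_{0\bar1})-\bar\partial(F_1F_{00})=|F_{01}|^2-F_{1\bar1}F_{00}.
$$
This identity holds for functions with Lipschitz gradient, by mollification. Using (\ref{means}) we find
\begin{equation}\label{varb}
\sigma(b)^2=r^2\av{y(e^y-1)} .
\end{equation}

For all real $y$, with $y_+=\max(y,0)$,
$$
e^y-1-y\le y(e^y-1)\le(2+y_+)(e^y-1-y),\qquad (e^y-1)^2\le2e^{y_+}(e^y-1-y).
$$
The first inequality is $(1-y)e^y\le1$. The second is $e^y\ge1+y+y^2/2$ if $y\ge0$. If $y\le0$, it holds because $(2-y)e^y-2-y$ is nonincreasing and vanishes at $0$. The third follows from $e^y-1-y=\int_1^{e^y}(s-1)\,ds/s$. Since $r^2e^{y_+}\le1$, equations (\ref{delta}) and (\ref{varb}) give
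\begin{equation}\label{ab}
\delta\le\sigma(b)^2\le\Lambda\delta,\qquad \|a^2-r^2\|^2\le2\delta .
\end{equation}

{\it 7.} A second conservation law carries these bounds over to $\rho_n(z)$. We have
$$
|\partial\ell_n|^2-|\bar\partial\ell_n|^2=\partial(\ell_n\bar\partial\bar\ell_n)-\bar\partial(\ell_n\partial\bar\ell_n),
$$
and, by (\ref{lin}),
\begin{equation}\label{dl}
\partial\ell_n=\rho_n+b_n-z,\qquad\bar\partial\ell_n=-a_n^2/\rho_{n-1}.
\end{equation}
These derivatives are bounded, and $\ell_n$ converges uniformly to a Lipschitz function. Passing to the limit as before, we get $\av{|\partial\ell|^2-|\bar\partial\ell|^2}=|\av{\partial\ell}|^2-|\av{\bar\partial\ell}|^2$, that is,
$$
\sigma(\rho_n+b_n)=\sigma(a_n^2/\rho_{n-1}).
$$
Let $|z|\ge3$. By (\ref{schur}), $|\rho_n|\ge2$ and $|\av\rho|\ge2$. Hence
$$
\sigma(\rho)\le\sigma(b)+\Big\|\frac{a_n^2}{\rho_{n-1}}-\frac{r^2}{\av\rho}\Big\|
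\le\sigma(b)+\tfrac12\|a^2-r^2\|+\tfrac14\sigma(\rho).
$$
With (\ref{ab}) and $\Lambda\ge2$ this gives
\begin{equation}\label{varrho}
\sigma(\rho)^2\le4\Lambda\delta .
\end{equation}

Since $\hbar\log(\rho_n/z)=\ell_{n+1}-\ell_n$, equations (\ref{ell}) and (\ref{w}) also give
\begin{equation}\label{logrho}
\av{\log(\rho/z)}=-D(z)F_0=\log(rw/z),\qquad|z|>1 .
\end{equation}
The logarithm maps each disk $|x-1|\le s<1$ onto a convex set. So (\ref{schur}) implies $|z-rw(z)|\le1$ for $|z|>1$.

Inequality (\ref{second}) now follows. Write $\rho_n=z-b_n-c_n/z+\cdots$. The coefficient of $z^{-1}$ in the first equation of (\ref{dl}) gives $\av c=F_{11}$. The coefficient of $z^{-2}$ in (\ref{logrho}) gives $\av{2c+b^2}=F_{02}$. Therefore
$$
F_{02}-F_{01}^2-2F_{11}=\av{(b-u_0)^2},
$$
and (\ref{ab}) applies.

{\it 8.} The other errors are also of second order in the oscillations, which is why (\ref{main}) contains $\delta$ and not $\sqrt\delta$. For a lattice quantity $X$ and a number $x$, both bounded by an absolute constant, write
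$$
X\approx x\qquad\mbox{if}\qquad \|X-x\|^2+|\av X-x|\le C\Lambda\delta .
$$
By Taylor's formula, this relation is preserved by sums, by products, and by holomorphic functions with bounded first and second derivatives on a convex set containing the values. It is also preserved by shifts of $n$ and by replacing $x$ with $\av X$. The holomorphic families below are uniformly bounded, so the mean commutes with their Cauchy integrals.

By (\ref{ab}), $a^2\approx r^2$. For $3\le|z|\le4$, (\ref{varrho}) gives $\rho\approx\av\rho$, hence $\log(\rho/z)\approx\av{\log(\rho/z)}$. Exponentiating and using (\ref{logrho}), we get
\begin{equation}\label{rw}
\rho(z)\approx r\,w(z).
\end{equation}
Relations (\ref{ab}) and (\ref{rw}) prove (IV). Indeed, almost every time is both regular and a Lebesgue point of a given weak limit. At such a time that limit equals the corresponding mean, if the ultrafilter in $\hbar$ is chosen on the sequence that defines it.

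For the eigenvalue distribution defined by $\tau_n$, the expectation of $\prod_i(z-z_i)$ is $P_n(z)$. The expectations of $\prod_i(z-z_i)(\zeta-z_i)$ and $\prod_i(z-z_i)(\bar\zeta-\bar z_i)$ are, respectively \cite{AV},
$$
\frac{P_{n+1}(z)P_n(\zeta)-P_n(z)P_{n+1}(\zeta)}{z-\zeta},\qquad
h_n\sum_{j\le n}\frac{P_j(z)\overline{P_j(\zeta)}}{h_j}.
$$
Inserting $\prod_i(1-z_i/z)$ into the integral amounts to applying $e^{-\hbar D(z)}$ to $\tau_n$. This yields the Fay identities, as equalities of power series at infinity:
\begin{align}
\hbar^{-2}(e^{-\hbar D(z)}-1)(e^{-\hbar D(\zeta)}-1)\varphi_n&=\log A_n,&
A_n&=\frac{\rho_n(z)-\rho_n(\zeta)}{z-\zeta},\nonumber\\
\hbar^{-2}(e^{-\hbar D(z)}-1)(e^{-\hbar\bar D(\bar\zeta)}-1)\varphi_n&=\log Z_n,&
Z_n&=1+Y_nZ_{n-1}.\label{fay}
\end{align}
Here $Z_0=1$ and $Y_n=a_n^2/(\rho_{n-1}(z)\overline{\rho_{n-1}(\zeta)})$. For $j,k\le m$, the coefficient of order $(j,k)$ on the left is $(jk)^{-1}$ times a second derivative of $\varphi_n$, plus finitely many higher derivatives in $t_1,\dots,t_m$ multiplied by positive powers of $\hbar$. The latter terms tend to zero in distributions. So these coefficients of $\av{\log A}$ and $\av{\log Z}$ coincide with those of $D(z)D(\zeta)F$ and $D(z)\bar D(\bar\zeta)F$.

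We evaluate the right-hand sides at $|z|=|\zeta|=4$. Let $A_*=r(w(z)-w(\zeta))/(z-\zeta)$. The functions $z-\rho_n$ and $z-rw$ are bounded by $1$ for $|z|>1$, and so are their Laurent coefficients. Hence $|A_n-1|$ and $|A_*-1|$ are at most $\sum_kk\,4^{-k-1}=1/9$ for $|z|,|\zeta|\ge4$. Writing $A_n-A_*$ as a Cauchy integral of $\rho_n-rw$ over the circle of radius $3$, we get $A\approx A_*$ from (\ref{rw}). Therefore $\log A\approx\log A_*$.

Similarly $Y\approx Y_*=1/(w(z)\overline{w(\zeta)})$, and $|Y_n|,|Y_*|\le1/9$ for $|z|,|\zeta|\geq 4$. With $Z_*=1/(1-Y_*)$ we have $|Z_n-1|,|Z_*-1|\le1/8$ there, and
$$
Z_n-Z_*=Y_n(Z_{n-1}-Z_*)+Z_*(Y_n-Y_*).
$$
Taking norms gives $\|Z-Z_*\|\le2\|Y-Y_*\|$. Taking means gives
$$
(1-Y_*)\av{Z-Z_*}=\av{(Y_n-Y_*)(Z_{n-1}-Z_*)}+Z_*\av{Y-Y_*}.
$$
Hence $Z\approx Z_*$ and $\log Z\approx\log Z_*$.

By Cauchy's inequalities, the coefficients of order $(j,k)$ of $E$ and $\tilde E$ are at most $C\Lambda\delta\,4^{j+k}$ for $j,k\le m$. Neither these coefficients nor $C$ depend on $m$. Letting $m\to\infty$ and summing the series proves (\ref{main}).

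To extend the inequalities to all compact sets, first let $K\subset B$ have a continuous Green function $g$ with pole at infinity, extended by zero. Take $Q=2g$ and $t_k=0$. For $t<1$ we have $\Phi_T=2tg$, so all these times are regular and $G$ is the Green function of the exterior of $K$. A general nonpolar compact $K\subset B$ is the decreasing limit of the sets $\{z\in B:{\rm dist}(z,K)\le1/j\}$. Their Green functions are continuous and converge to that of $K$, so the inequalities pass to the limit.

{\it 9.} It remains to prove (III) and sharpness. If ${\cal C}$ is connected, then $D_-$ is simply connected and $w$ is its Riemann map. So $\re(E+\tilde E)=0$ in (\ref{Gw}), which forces $E=\tilde E=0$, and in particular $\delta=0$.

Conversely, let $\delta=0$. Then $E=\tilde E=0$ by (\ref{main}), and near infinity
\begin{equation}\label{ph}
e^{-G(z,\zeta)}=\bigg|\frac{w(z)-w(\zeta)}{w(z)\overline{w(\zeta)}-1}\bigg| .
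\end{equation}
Since $\log|w|=G(\cdot,\infty)$, the function $w$ continues along every path in $D_-$ with $|w|>1$, and (\ref{ph}) persists. Two branches of $w$ at the same point have equal pseudohyperbolic distances to all large $w(\zeta)$, so they coincide. Thus $w$ is single-valued and (\ref{ph}) holds in $D_-\times D_-$. Since $G$ is finite off the diagonal, $w$ is injective.

The image $w(D_-)$ has the same Green function as $\{|w|>1\}$, so it omits only a polar subset of that domain. The inverse map extends holomorphically across this subset. The extension is injective, because it is open and the image of the polar set has zero area. Therefore $D_-$ is a simply connected domain $D'$ with a polar set removed. By (a), $\mu_T(D')=0$, so $D'$ misses the droplet and $D'=D_-$. Hence ${\cal C}$ is connected.

For sharpness, let $K$ be the union of the disks $|z|\le e^{-s}$ and $|z-1+\eta|\le\eta$. Let $\eta\to0$ and put $\kappa=2/\log(1/\eta)$. If $G^0$ is the Green function of $|z|>e^{-s}$, the maximum principle gives, uniformly for $|z|,|\zeta|\ge2$,
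$$
G(z,\zeta)=G^0(z,\zeta)-\tfrac\kappa2\,G^0(z,1)G^0(\zeta,1)+o(\kappa),\qquad
G^0(z,1)=s+2\re\sum_{k\ge1}\frac{e^{-ks}\sinh ks}{k\,z^k}.
$$
Reading off the coefficients in (\ref{G}), we find
\begin{align*}
\delta&=\kappa e^{-2s}(\sinh^2s-s^2)+o(\kappa),\\
F_{02}-F_{01}^2-2F_{11}&=\kappa e^{-2s}(s\sinh2s-2\sinh^2s)+o(\kappa),
\end{align*}
while $\Lambda\to2+2s$. The ratio of the two sides of (\ref{second}) tends to
$$
\frac{s\sinh2s-2\sinh^2s}{(2+2s)(\sinh^2s-s^2)},
$$
and this tends to $1$ both as $s\to0$ and as $s\to\infty$. The leading coefficient of $E$ is $-\frac12(F_{02}-F_{01}^2-2F_{11})$. So in (\ref{main}), too, neither the power of $\delta$ nor the order of growth of $\Lambda$ can be improved.

{\it 10.} We have shown that the Toda equations of \cite{MWZ} hold for every interface, at every regular time, up to the optimal error (\ref{main}). They are exact precisely for connected interfaces, however rough. On an open set of times with connected interface, cross-differentiation of (\ref{hier}) gives the Lax equations in conservation form, $\partial_k\log w=\partial_0H_k$ and $\partial_{\bar k}\log w=-\partial_0\bar H_k$ at fixed $z$, in the sense of distributions.

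As a statement in function theory, (\ref{main}) is a linear stability estimate for Suita's inequality, uniform in the connectivity. For example, the value of $\det(F_{j\bar k})_{j,k\le l}$ prescribed by $\tilde E=0$ is $l!\,r^{l(l+1)}$, so
$$
\big|\det(F_{j\bar k})_{j,k\le l}-l!\,r^{l(l+1)}\big|\le C_l\,\Lambda\delta .
$$
Thus the defects in the higher-order determinant inequalities \cite{BZ,DHL} are bounded linearly by the first one.

Statement (IV) gives $\delta$ a dynamical meaning. Convergence of the ratios $P_{n+1}/P_n$ to the conformal map has been proved for analytic droplets \cite{HW} and for several classes of fixed weights \cite{Simon,SaSi}. For a general interface, $\delta$ is the mean-square amplitude of the oscillations of the Lax operator that survive as $\hbar\to0$, up to the factor $\Lambda$. This last statement involves an average over $t$ and $t_1$. We have not determined the amplitude along a single trajectory with all moments fixed.

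\end{document}
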